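\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\folio}{folio}

\title{Tight Bounds on the Excluded Minors\\ for Elimination Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bulian and Dawar proved that the excluded minors for elimination distance at most $k$ to a minor-closed class $\C$ are computable. The best general bound on their size has been a tower of four exponentials in a polynomial of $k$. We show that, for every proper minor-closed class $\C$, the largest of these excluded minors has $2^{\Theta(k)}$ vertices. We also show that there are $2^{2^{\Theta(k)}}$ of them and that they can be listed in time $2^{2^{O(k)}}$.
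\end{abstract}

\section{Introduction}

The \emph{elimination distance} of a graph to a class $\C$ is the number of rounds needed to bring all its components into $\C$, when one vertex may be deleted from each component in each round. It was introduced by Bulian and Dawar~\cite{BD16}, and it equals tree-depth when $\C$ contains only the empty graph. If $\C$ is minor-closed, so is the class $\C_k$ of graphs at distance at most $k$, which is therefore described by a finite set $M(\C_k)$ of excluded minors. Extending work of Adler, Grohe and Kreutzer~\cite{AGK08}, Bulian and Dawar~\cite{BD17} showed that $M(\C_k)$ can be computed from $M(\C)$ and $k$. Their proof gives no explicit bound on the size of these graphs or on the time needed to find them.

Explicit bounds came later. Morelle, Sau, Stamoulis and Thilikos~\cite{MSST24}, following the treatment of vertex deletion in~\cite{SST23}, proved that the graphs in $M(\C_k)$ have at most
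\[
2^{2^{2^{2^{k^{O(1)}}}}}
\]
vertices, and at most $2^{2^{k^{O(1)}}}$ if $\C$ excludes an apex graph. For tree-depth, Dvo\v{r}\'ak, Giannopoulou and Thilikos~\cite{DGT12} constructed excluded minors with $2^k$ vertices and proved a doubly exponential upper bound, which Chen et al.~\cite{Chen21} reduced to $k^{O(k)}$.

In this paper we determine the order of growth for every class. We prove that \emph{for every proper minor-closed class $\C$, the largest graph in $M(\C_k)$ has $2^{\Theta(k)}$ vertices}, where the implied constants depend only on $\C$. As a consequence, the computation of~\cite{BD17} can be done, for fixed $\C$, in time $2^{2^{O(k)}}$. This is optimal, because the output has size $2^{2^{\Omega(k)}}$.

The proofs in~\cite{MSST24,SST23} bound the tree-width of an excluded minor and then apply the pumping method of Lagergren~\cite{Lag98}. Each of these steps costs two exponentials. We instead fix an optimal elimination of the excluded minor, and bound separately the number of parts it produces and the size of the parts that lie in $\C$. For the number of parts we refine the comparison of sibling subtrees used in~\cite{Chen21}, so that each part can be named with $O(k)$ bits. For their size we adapt an uncrossing argument of Geelen, Gerards, Robertson and Whittle~\cite{GGRW03}. It shows that a very large part contains a long nested sequence of regions, each of which loses a rooted minor under an operation that keeps its roots linked to its centre. We arrange for the number of roots to be independent of $k$. Pumping is then needed only for a constant number of steps.

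Section~\ref{S:prelim} fixes notation and states the results we quote. Section~\ref{S:cells} bounds the number of parts. Section~\ref{S:essential} proves a rerouting lemma, which Section~\ref{S:base} uses to bound the size of the parts. The main theorem follows in Section~\ref{S:main}, and Section~\ref{S:conclusion} lists open questions.

\section{Preliminaries}\label{S:prelim}

\paragraph{Graph theory.}
Graphs are finite and simple, and $K^r$ is the complete graph on $r$ vertices. We write $G-U$, $G\setminus e$ and $G/e$ for vertex deletion, edge deletion and contraction. The set of neighbours of $U$ outside $U$ is $N(U)$, and $N[U]=U\cup N(U)$. Components are identified with their vertex sets. A $T$--$U$ path meets $T$ only in its first vertex and $U$ only in its last. We say that $T$ is \emph{linked to} $U$ if there are $|T|$ disjoint $T$--$U$ paths; vertices of $T\cap U$ then form trivial paths. A set is \emph{well-linked} if any two of its subsets of equal size are linked.

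\paragraph{Elimination distance.}
Throughout, $\C$ is a \emph{proper} minor-closed class, that is, it contains some graph but not every graph. Its set of minor-minimal non-members is $M(\C)$. Following~\cite{BD17}, let
\[
\ed(G)=\begin{cases}
0 & \text{if } G\in\C,\\
1+\min_v \ed(G-v) & \text{if $G\notin\C$ and $G$ is connected},\\
\max\{\ed(G[D]) : D \text{ a component of } G\} & \text{otherwise},
\end{cases}
\]
and let $\C_k=\{G:\ed(G)\le k\}$. Closing $\C$ under disjoint unions does not change $\ed$. So we assume that $\C$ is closed under disjoint unions, and the graphs in $M(\C)$ are then connected. Let $h$ be the largest number of vertices of a graph in $M(\C)$. \emph{Constants, including those in $O$-notation, depend only on $\C$.} For the upper bounds we assume $k\ge1$ and write $\kappa=2^k$.

The function $\ed$ is minor-monotone and drops by at most one when a vertex is deleted. A connected graph with two disjoint subgraphs of distance at least $j\ge1$ has distance at least $j+1$.

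Making optimal choices in the recursion gives an \emph{elimination} of $G$, which is a forest of vertex sets called \emph{cells}. The components of $G$ are cells. A cell $Z$ with $G[Z]\in\C$ is a \emph{base cell}. Any other cell has a chosen vertex, its \emph{top}, and its children are the components left when the top is deleted. Let $P(Z)$ be the set of tops of the cells that properly contain $Z$. Then $Z$ is a component of $G-P(Z)$, and $|P(Z)|\le\ed(G)$, with strict inequality if $Z$ has a top. The smallest cell containing a connected set $U$ is either a base cell or has its top in $U$. Two tops are \emph{comparable} if their cells are nested.

\begin{lemma}\label{L:forest}
Let $G-S\in\C$, and let $S$ be mapped injectively into a rooted forest whose chains have at most $k$ nodes. Suppose that any two vertices of $S$ joined by a path with no inner vertex in $S$ have comparable images. Then $\ed(G)\le k$.
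\end{lemma}
\begin{proof}
In each component that meets $S$, one vertex of $S$ is mapped to an ancestor of the images of all the others. Delete it and use induction.
\end{proof}

\paragraph{Witnesses and folios.}
A \emph{witness} is a subdivision of a connected graph that is not in $\C$ and has at most $2h^2$ vertices. Every graph outside $\C$ contains a witness, namely a minimal model of an excluded minor.

Let $J$ be a graph with a tuple $K$ of distinct \emph{roots}. A \emph{rooted minor} of $(J,K)$ is a minor formed without deleting or identifying roots. We write $\folio(J,K)$ for the set of isomorphism types of rooted minors with at most $h$ non-roots. Its cardinality is bounded in terms of $|K|$ and does not depend on the order of the roots.

\begin{lemma}\label{L:folio}
Let $F$ meet each of $J_1,J_2$ only in $K$. If $\folio(J_1,K)\subseteq\folio(J_2,K)$ and $F\cup J_1\notin\C$, then $F\cup J_2\notin\C$.
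\end{lemma}
\begin{proof}
Take a model of an excluded minor in $F\cup J_1$. In $J_1$, delete the unused non-roots and contract edges within branch sets for as long as this is possible without identifying roots. Each remaining non-root is a whole branch set. The result is therefore in $\folio(J_1,K)$, and its union with $F$ is not in $\C$.
\end{proof}

\paragraph{Sparse graphs.}
By Mader~\cite{Mad67}, there is an integer $d\ge1$ such that every $n$-vertex graph with no $K^{3h}$ minor has at most $dn$ edges. The following consequences are standard.

\begin{lemma}\label{L:sparse}
In a graph with no $K^{3h}$ minor, let $C_1,\dots,C_q$ be disjoint connected sets that avoid a set $S$. Then $\sum_i|N(C_i)\cap S|\le d(q+|S|)$. For $p\ge2d$, at most $2d|S|/p$ of the $C_i$ have at least $p$ neighbours in $S$. There are $O(|S|+1)$ different sets $N(C_i)\cap S$.
\end{lemma}
\begin{proof}
For the first claim contract each $C_i$. The second follows from the first. For the third, consider the $C_i$ in turn, and whenever one has two non-adjacent neighbours in $S$, contract it to make them adjacent. This happens at most $d|S|$ times. The other sets $N(C_i)\cap S$ are cliques of the resulting $2d$-degenerate graph on $S$, which has at most $2^{2d}|S|+1$ cliques.
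\end{proof}

\paragraph{Quoted results.}
The first of these is the usual recursive form of the separator theorem.

\begin{theorem}[Alon, Seymour and Thomas~\cite{AST90}]\label{T:sep}
For $r\ge1$, every $n$-vertex graph in $\C$ has a set of $O(n/\sqrt r)$ vertices whose deletion leaves components with at most $r$ vertices.
\end{theorem}

\begin{theorem}[Important separators~\cite{Marx06,CLL09}]\label{T:important}
For distinct vertices $x,z$ and an integer $s$, there is a family of at most $4^s$ sets of at most $s$ vertices, each avoiding $x,z$ and separating them, with the following property. Every connected set $U$ with $x\in U$, $z\notin N[U]$ and $|N(U)|\le s$ is disjoint from some member of the family.
\end{theorem}

\begin{theorem}[Frankl~\cite{Fra82}]\label{T:skew}
A sequence of pairs of sets $(A_i,B_i)$ with $|A_i|\le a$, $|B_i|\le b$, $A_i\cap B_i=\emptyset$, and $A_i\cap B_j\ne\emptyset$ for $i<j$, has length at most $\binom{a+b}{a}$.
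\end{theorem}

We use walls and subwalls in their usual sense~\cite{SST24}. An $r$-wall is a subdivided hexagonal grid with $r$ disjoint rows, and the rows of a subwall lie in distinct rows of the wall.

\begin{theorem}[Grid theorem~\cite{RST94}; see also {\cite[Lemma~14.6]{KTW20}}]\label{T:grid}
For every $r$ there is an $r'$ such that every graph of tree-width at least $r'$ contains an $r$-wall, and the following holds. If $Y$ is a well-linked set of at least $r'$ vertices in $G$, then $G$ has an $r$-wall such that, whenever $|K|<r$, each row avoiding $K$ lies in a component of $G-K$ that meets $Y$.
\end{theorem}

The last result is the irrelevant vertex theorem of Robertson and Seymour~\cite{RS95}, in the form where a whole subwall is deleted. In this form it is the flat wall theorem and the homogeneous wall lemma of~\cite{SST24}, followed by the theorem of Baste, Sau and Thilikos~\cite[Section~5]{BST23} that the centre of a homogeneous flat wall is irrelevant; see also~\cite[Section~3.2]{SST23}.

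\begin{theorem}\label{T:irrelevant}
For all $p,r$ there is an $r'$ such that every $r'$-wall in a graph $G$ with no $K^p$ minor has an $r$-subwall $\Omega$ for which $G$ and $G-V(\Omega)$ have the same minors on at most $p$ vertices.
\end{theorem}

\section{Counting the cells of an excluded minor}\label{S:cells}

In this section and in Section~\ref{S:base} we fix $G\in M(\C_k)$. It is connected and $\ed(G)=k+1$. We show here that an elimination of $G$ has $2^{O(k)}$ cells. The idea is to compare it with an elimination of $G\setminus e$, of which only one branch is needed.

For every edge $e$ we fix a sequence $V(G)=Z_0\supset\dots\supset Z_m$ of connected sets containing both ends of $e$, with
\[
\ed(G[Z_j]\setminus e)\le k-j<\ed(G[Z_j]).
\]
Given $Z_j$, suppose that $j<k$ and some $p_j\in Z_j$ satisfies $\ed((G[Z_j]\setminus e)-p_j)\le k-j-1$. Some component of $G[Z_j]-p_j$ has distance greater than $k-j-1$. It must contain $e$, and we take it as $Z_{j+1}$. Otherwise we stop. Put $P_e=\{p_0,\dots,p_{m-1}\}$. If $m=k$, then $G[Z_m]\notin\C$ and $G[Z_m]\setminus e\in\C$. If $m<k$, then $G[Z_m]\setminus e$ has two components, both of distance $k-m$, since otherwise we could continue. We call them the \emph{sides}.

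\begin{lemma}\label{L:siblings}
Let $U\neq\emptyset$, and let $D$ be a component of $G-U$ containing an end of $e$. Let $j$ be largest such that $Q=U\cap Z_j$ is non-empty, and let $Q_D=N(D)\cap Q$. Call a component $D'\ne D$ of $G-U$ \emph{free} if it avoids $P_e$. Then $Q_D\ne\emptyset$, and one of the following holds.
\begin{enumerate}
\item[(a)] At most one free $D'$ with a neighbour in $Q$ has $\ed(G[D'])\ge\ed(G[D])$.
\item[(b)] $j=m<k$, the set $Q_D$ meets both sides, and no free component has neighbours in $Q$ on both sides.
\item[(c)] $j=m=k$ and $|Q_D|\ge2d$. For each $Q'\subseteq Q$, at most $2d|Q'|/|Q_D|$ free components have at least $|Q_D|$ neighbours in $Q'$.
\item[(d)] $j=m=k$ and $|Q_D|<2d$. Only $O(1)$ free $D'$ have $N(D')\cap Q=Q_D$ and $\folio(G[D'\cup Q_D],Q_D)=\folio(G[D\cup Q_D],Q_D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $Z_j$ is connected and meets $D$ and $U$, we have $Q_D\neq\emptyset$. A free component with a neighbour in $Q$ lies in $Z_j$ and contains no end of $e$.

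If $j<m$, such a component has distance at most $k-j-1$. Since $Z_{j+1}\subseteq D$, we get~(a).

Let $j=m<k$. If $Q$ meets both sides, then so does $Q_D$, because each side is connected and contains an end of $e$. This gives~(b). Otherwise one side lies in $D$, so $\ed(G[D])\ge k-m\ge1$. The free components with a neighbour in $Q$ lie in the other side, which cannot contain two disjoint subgraphs of distance $k-m$ or more. This gives~(a).

Let $j=m=k$. If $|Q_D|\ge2d$, Lemma~\ref{L:sparse} applied to $G[Z_m]\setminus e$ gives~(c). Otherwise take a witness in $G[Z_m]$. It is connected and has bounded degree, so it meets only $O(1)$ components of $G[Z_m]-Q_D$. Each $D'$ described in~(d) is such a component. If the witness avoided one of them, Lemma~\ref{L:folio} would let us replace $D\cap Z_m$ by $D'$ and conclude that $G[Z_m\setminus D]\notin\C$. But this is a subgraph of $G[Z_m]\setminus e$.
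\end{proof}

\begin{proposition}\label{P:cells}
An elimination of $G$ has $2^{O(k)}$ cells.
\end{proposition}
\begin{proof}
Let $V(G)=D_0\supset\dots\supset D_\ell$ be the cells containing a given cell $D_\ell$, where $1\le\ell\le k+1$. We describe $D_\ell$ with $O(k)$ bits. Let $u_i$ be the top of $D_i$, and choose an edge $e$ with an end in $D_\ell$. For $1\le i\le\ell$, apply Lemma~\ref{L:siblings} to $D_i$ and $\{u_0,\dots,u_{i-1}\}$, and let $Q_i$ be the set $Q$ obtained. Put
\[
N_i=N(D_i)\cap Z_m,\qquad Y_i=(N(D_{i-1})\cup\{u_{i-1}\})\cap Z_m,\qquad \delta_i=|Y_i|-|N_i|.
\]
We have $N_i\subseteq Y_i$, $|Y_1|\le1$ and $|Y_{i+1}|\le|N_i|+1$, so $\sum\delta_i\le\ell$. Let $b_i$ be the number of children of $D_{i-1}$, other than $D_i$, that meet $P_e$. These children are disjoint over all $i$, so $\sum b_i\le k$.

Write down $\ell$. For each $i$, record which case of the lemma applies, whether $u_i\in Z_m$ and on which side, and whether $Q_{i+1}$ is $Q_i$, $Q_i\cup\{u_i\}$ or $\{u_i\}$. From this record and $D_{i-1}$ one can recover $Q_i$ and $Y_i$, and in case~(b) the division of $Q_i$ into sides. We then specify $D_i$ by its position, in unary, in a list of children of $D_{i-1}$. Ties in the list are broken by a fixed order.

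In case~(a), list the children with a neighbour in $Q_i$ by decreasing distance. The position is at most $b_i+2$. In case~(b), list those with neighbours in $Q_i$ on both sides. The position is at most $b_i+1$. In case~(c), list all children by decreasing number of neighbours in $Y_i$. The position is at most $b_i+1+2d|Y_i|/|N_i|\le b_i+1+2d+\delta_i$. In case~(d), first give $N_i$ with $|Y_i|<2d+\delta_i$ bits and the folio with $O(1)$ bits, and list the children with these data. The position is $b_i+O(1)$.

Step $i$ costs $O(1+b_i+\delta_i)$ bits, and the total is $O(k)$.
\end{proof}

\begin{lemma}\label{L:components}
If $B$ is a base cell of $G$ and $S\subseteq B$, then $G[B]-S$ has at most $\kappa^{O(1)}(|S|+1)$ components.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:sparse}, at most $|S|$ components have $2d$ or more neighbours in $S$. The others have $2^{k+1}\cdot O(|S|+1)$ different neighbourhoods $U$ in $G$, each of size at most $2d+k$. Fix $U$, and apply Lemma~\ref{L:siblings} to each component with neighbourhood $U$, using any incident edge. If (b) or (c) ever applies, there are at most $k+2d+1$ such components. At most $k+2$ fall under~(a), as we see by considering one of least distance. Under~(d) there are $k+O(1)$ for each of the $O(2^{|U|})$ choices of $Q_D$ and the folio.
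\end{proof}

\section{Essential vertices}\label{S:essential}

The next lemma is what will keep the number of roots independent of $k$. Its proof ends by moving paths between parallel tracks, a device familiar from work on linkages in graphs of bounded tree-width, such as~\cite{FKMPW14}.

\begin{lemma}\label{L:essential}
There is a constant $c$ with the following property. If $J\notin\C$ and $Y$ is a well-linked set in $J$ such that $J-y\in\C$ for all $y\in Y$, then $|Y|<c$.
\end{lemma}
\begin{proof}
Let $m$ be a large constant, and suppose that $|Y|$ is large in terms of $m$. The graph $J$ has no $K^{h+1}$ minor. Theorems~\ref{T:grid} and~\ref{T:irrelevant} give an $m$-wall $\Omega$ with $J-V(\Omega)\notin\C$ that cannot be separated from $Y$ by fewer than $m$ vertices. In particular $\Omega$ avoids $Y$. Take $m$ disjoint $Y$--$V(\Omega)$ paths. Let $Q_1,\dots,Q_m$ be these paths without their last vertices, let $y_i\in Y$ be the first vertex of $Q_i$, and let $Q=\bigcup Q_i$.

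Choose a witness $F\subseteq J-V(\Omega)$ with as few edges outside $Q$ as possible. It contains $Y$. The tree-width of $F\cup Q$ is at most a constant $\omega$ that does not depend on $m$. Otherwise the same two theorems would give a wall in $F\cup Q$ and a witness in $F\cup Q$ avoiding it. The wall contains a cycle and hence an edge outside $Q$, contrary to the choice of $F$.

Deleting the at most $2h^2$ branch vertices of $F$ leaves at most $4h^4$ paths, which we call \emph{threads}. Discard the $Q_i$ that contain a branch vertex. In a tree decomposition of $F\cup Q$ of width $\omega$, each $Q_i$ occupies a subtree, and each node is in at most $\omega+1$ of these subtrees. So at least a $1/(\omega+1)$ fraction of the subtrees are pairwise disjoint. Extend these to a partition of the tree into subtrees. At least half of the parts are adjacent to at most two others, and we keep only the corresponding $Q_i$. Each of them is separated in $F\cup Q$ from the other kept paths by at most $2\omega+2$ vertices outside it.

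Order the vertices of the threads linearly, one thread after another, and list those on kept paths. A \emph{run} is a maximal sequence of consecutive entries on the same thread and the same $Q_i$. Each $Q_i$ has at most $2\omega+2+4h^4$ runs, say $\sigma_1(i)<\sigma_2(i)<\cdots$. By Ramsey's theorem we may keep an arbitrarily large number of indices such that the number of runs is the same for all of them, the thread of $\sigma_a(i)$ depends only on $a$, and for $i<j$ the order of $\sigma_a(i)$ and $\sigma_{a'}(j)$ depends only on $a,a'$.

Divide the subscripts $a$ into groups by cutting between $a$ and $a+1$ whenever every $\sigma_a(i)$ precedes every $\sigma_{a+1}(j)$. Where we do not cut, we have
\[
\sigma_a(i)<\sigma_{a+1}(i)<\sigma_a(j)<\sigma_{a+1}(j)
\]
either for all $i<j$ or for all $i>j$. This direction is the same throughout a group; suppose it is the first. For $a<a'$ in the group we then have $\sigma_{a'}(i)<\sigma_a(j)$ whenever $i<j$. Indeed, this follows by induction on $a'$ from $\sigma_{a'}(i)<\sigma_{a'-1}(j)<\sigma_a(l)$ for $i<j<l$, and homogeneity. The runs of each group span a subpath of a thread, which we call a \emph{track}. The tracks are disjoint and contain all vertices that $F$ shares with the kept paths. Suitably oriented, each track meets every kept path, and its vertices on $Q_i$ precede those on $Q_j$ for $i<j$.

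The tracks cut $Q_i$, extended by its edge to $\Omega$, into subpaths, which we call \emph{rungs}. So there are distinct tracks $L_1,\dots,L_r$ with $y_i\in L_r$ such that $Q_i$ has a rung between $L_{l-1}$ and $L_l$ for $1\le l\le r$, where $L_0=\Omega$. The number of tracks is bounded, so we may assume that the same sequence serves for $Q_1,\dots,Q_{2r+1}$. For each $l\le r$, reroute $L_l$ as follows: leave it by the rung of $Q_l$, travel along $L_{l-1}$, and return by the rung of $Q_{2r+2-l}$. For $l=1$ this detour runs through $\Omega$. For $l>1$ it runs strictly inside the part of $L_{l-1}$ vacated by the previous detour. We obtain a subdivision of the same graph as $F$ that avoids $y_{r+1}$, a contradiction.
\end{proof}

\section{Bounding the base cells}\label{S:base}

Let $B$ be a base cell of $G$, let $n=|B|$, and let $X=N(B)$, so that $|X|\le k+1$. We prove that $n\le\kappa^{O(1)}$, and so assume throughout that $n$ exceeds a suitable constant power of $\kappa$. Section~\ref{SS:regions} reduces $X$ to constant size. Section~\ref{SS:nested} defines a configuration called a flaw and shows that flaws cannot be nested deeply. Sections~\ref{SS:modify} and~\ref{SS:find} find deeply nested flaws when $B$ is too large.

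\subsection{Regions}\label{SS:regions}

For each edge $e$, fix eliminations of $G\setminus e$ and $G/e$; both graphs have distance at most $k$. We identify a set of vertices of $G/e$ with its preimage in $G$, except when counting its vertices or its neighbours in $G/e$. Part~(i) of the next lemma is in the spirit of the near-protrusions of~\cite{FLMS12}.

\begin{lemma}\label{L:setup}
There are a set $X^*\subseteq X$ with $|X^*|\le2h$, disjoint connected subsets of $B$ of size at most $\sqrt n$, called \emph{zones}, and a non-empty matching $E_0$ of edges inside zones, with the following properties. Write $H=G[B\cup X^*]$ and $\partial U=N_H(U)$, and let $\mu(U)$ be the number of edges of $E_0$ with both ends in $U$.
\begin{enumerate}
\item[(i)] Let $e\in E_0$ lie in the zone $A$, and let $X_A=(N_G(A)\cap X)\setminus X^*$. In both $G\setminus e$ and $G/e$, the vertices of $X_A$ are tops. They are comparable with each other and with the top of every cell that meets $A$.
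\item[(ii)] There is a constant $a_0$ such that, for each integer $a\ge a_0$ with $r=\kappa^a\le\sqrt n$, the edges of $E_0$ are contained in disjoint connected subsets $C$ of zones with $|C|\le r$ and $\mu(C)\ge r^{2/5}|\partial C|$. We call these sets \emph{$r$-pieces}.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S_r$ be the set given by Theorem~\ref{T:sep} for $G[B]$. Let $Y$ consist of $S_{\sqrt n}$ and the vertices of $B$ in the separators given by Theorem~\ref{T:important} in $G$, for $s=k+1$ and all ordered pairs $x,z\in X$. Then $|Y|=O(n^{3/4})$. A component of $G[B]-Y$ is a zone if at least $k+h$ other components have the same neighbours in $X$. All but $O(n^{3/4})$ vertices of $B$ lie in zones. Lemma~\ref{L:components}, applied to the vertices of a maximal matching of $G[B]$, shows that this matching has $n/\kappa^{O(1)}$ edges. The same holds for the set of its edges inside zones.

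Let $e$ be such an edge, in the zone $A$. Let $G'$ be $G\setminus e$ or $G/e$, and put $X'=N_G(A)\cap X$. In $G'$ there are $k+h$ disjoint connected sets, each adjacent to every vertex of $X'$. So if $|P|\le k$ and $X'\not\subseteq P$, one component of $G'-P$ contains $X'\setminus P$ and $h$ of these sets. Follow this component down the elimination. We find that the tops in $X'$ are pairwise comparable and that the other vertices of $X'$ lie in one base cell. There are fewer than $h$ of the latter, since the base cell has no $K^h$ minor. Let $X^*(e)$ be the set of vertices of $X'$ that fail to be a top in at least one of the two eliminations. Let $X^*$ be the most frequent value, and keep only the edges with this value. There remain $n/\kappa^{O(1)}$ edges.

Now let $Z$ be a cell of $G'$ that has a top and meets $A$. As $G'[Z]\notin\C$, it contains some $x\in X$. In $G$, the set $Z$ is connected and has at most $k+1$ neighbours. If some $z\in X'$ were outside $Z\cup P(Z)$, one of our separators for $x,z$ would avoid $Z$. It also avoids $A$ and $z$, although $Z\cup A\cup\{z\}$ is connected. Hence $X'\subseteq Z\cup P(Z)$, which completes~(i).

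For $r\le\sqrt n$ we have $|Y\cup S_r|=O(n/\sqrt r)$. By Lemmas~\ref{L:components} and~\ref{L:sparse}, the components $C$ of $G[B]-(Y\cup S_r)$ satisfy $\sum|\partial C|\le\kappa^{O(1)}n/\sqrt r$. For all $r$ as in~(ii), discard the edges with an end in $S_r$. Then, while some component $C$ for some such $r$ has $0<\mu(C)<r^{2/5}|\partial C|$, discard its edges. In total we lose at most $\kappa^{O(1)}n\sum_{a\ge a_0}\kappa^{-a/10}$ edges, so some survive if $a_0$ is large. The $r$-pieces are the components that still contain an edge.
\end{proof}

The graph $H$ has no $K^{3h}$ minor. From now on $N[U]$ means $U\cup\partial U$, and we call $\mu(U)$ the \emph{weight} of $U$. As $E_0$ is a matching, deleting a vertex destroys weight at most one. A \emph{region} is a non-empty subset $R$ of a zone. Since $B$ is connected, $|\partial R|\ge1$. The region is \emph{$a$-thick} if $\mu(R)\ge\kappa^a|\partial R|$. In statements of the form ``for every $a$ there is an $a'$'', the number $a'$ depends only on $a$ and $\C$.

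A \emph{collar} is a pair of connected regions $C'\supseteq C$ such that $|\partial C\cap\partial C'|\le2d$ and at most two components of $H[N[C']]-C-(\partial C\cap\partial C')$ meet $\partial C'$.

\begin{lemma}\label{L:collar}
For every $a$ there is an $a'$ such that every $a'$-thick region $W$ contains a collar $(C',C)$ with $\mu(C)\ge\kappa^a|\partial C|^{3/2}$.
\end{lemma}
\begin{proof}
Assume that $a\ge a_0$ is a positive integer. Put $r=\kappa^{10a}$ and $r'=r^5$, and let $\mu(W)>r'|\partial W|$. Then $r'\le\sqrt n$. A piece that meets $W$ is contained in $W$ or meets $\partial W$, so $W$ contains an $r'$-piece $C'$. As $\mu(C')\ge4r|\partial C'|$, the same argument gives at least $3|\partial C'|$ $r$-pieces in $C'$. By Lemma~\ref{L:sparse}, at most $|\partial C'|$ of them have more than $2d$ neighbours in $\partial C'$.

Contract these $r$-pieces in $H[C']$, take a spanning tree, and attach each vertex of $\partial C'$ to it as a leaf. The minimal subtree containing $\partial C'$ has fewer than $|\partial C'|$ nodes of degree three or more. So some $r$-piece $C$ is not such a node and has at most $2d$ neighbours in $\partial C'$. Deleting $C$ and any leaves from the subtree leaves at most two components. Thus $(C',C)$ is a collar. Finally, $\mu(C)\ge(r^{2/5}|\partial C|)^{3/2}/\mu(C)^{1/2}\ge r^{1/10}|\partial C|^{3/2}$.
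\end{proof}

\subsection{Nested flaws}\label{SS:nested}

With $c$ from Lemma~\ref{L:essential}, put $c_1=c+2d$ and $c_0=4d(c_1+1)$.

\begin{definition}
A pair of regions $R\supseteq W$ is a \emph{$\gamma$-flaw} if there are an edge $e\in E_0$ inside $R\setminus W$, a graph $G'\in\{G\setminus e,G/e\}$ and a base cell $Z\supseteq W$ of $G'$ with the following property. For every connected $C\subseteq W$ with $\mu(C)>\gamma$ and $|\partial C\cap\partial R|\le2d$, there is a subgraph $F$ of $G[Z\setminus R]$ such that, with $T'=V(F)\cap\partial R$,
\begin{enumerate}
\item[(F1)] $\partial C\cap\partial R\cap Z\subseteq T'$ and $|T'|\le c_0$;
\item[(F2)] $F\cup G[R\cup(\partial R\cap Z)]\notin\C$;
\item[(F3)] in $G'[Z\cap N[R]]$, the set $T'$ is linked to the neighbourhood of $C$.
\end{enumerate}
\end{definition}

So the part of $R$ inside $Z$ lacks a rooted minor that $R$ has, although its roots are still linked to $C$. We show that one of many later flaws would supply the missing minor.

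\begin{proposition}\label{P:nested}
There is a constant $L$ such that there is no sequence
\[
C_1\supseteq R_1\supseteq W_1\supseteq C'_2\supseteq C_2\supseteq R_2\supseteq\dots\supseteq C'_L\supseteq C_L
\]
of regions in which each $(R_i,W_i)$ is a $\gamma$-flaw, each $(C_i',C_i)$ is a collar, and $\mu(C_L)>\gamma$.
\end{proposition}
\begin{proof}
Take such a sequence with $L$ large. We twice pass to a long subsequence and renumber it, still writing $L$ for its length.

\medskip\noindent\textbf{Step 1: Tubes.}
For $i<j$ let $\Delta_{ij}=\partial C_i\cap\partial C_j$. This set lies in $\partial U$ whenever $C_j\subseteq U\subseteq C_i$. There is a collar $(C',C)$ between $C_i$ and $C_j$, so $|\Delta_{ij}|\le2d$. Put $H_{ij}=H[N[C_i]]-C_j-\Delta_{ij}$. A \emph{tube} of $H_{ij}$ is a component that meets both $\partial C_i$ and $\partial C_j$. Every tube meets $\partial C'$. So it contains a vertex of $\partial C\cap\partial C'$ or one of the two components in the definition of a collar. There are therefore at most $2d+2$ tubes.

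By Ramsey's theorem, assume that $|\Delta_{ij}|$ and the number of tubes do not depend on $i,j$. Since $\Delta_{1L}\subseteq\Delta_{ij}$, all $\Delta_{ij}$ are the same set $\Delta$, and
\begin{equation}\label{E:nest}
N[C_{i+1}]\setminus\Delta\subseteq C_i.
\end{equation}
Every tube of $H_{1L}$ contains a tube of $H_{i,i+1}$. As their numbers agree, it contains exactly one, and this accounts for all tubes of $H_{i,i+1}$.

\medskip\noindent\textbf{Step 2: Roots.}
For $v<L$, apply the definition of the flaw $(R_v,W_v)$ with $C=C_L$, and let $e_v,G'_v,Z_v,F_v$ be the resulting objects. Put $T_v=V(F_v)\cap\partial R_v$. By Lemma~\ref{L:setup}(i), the base cell $Z_v$ avoids $X_A$, where $A$ is the zone. So an edge of $F_v$ leaving any $C_i$ ends in $\partial C_i$. By Ramsey's theorem, keeping $C_L$, assume that the maximum number $p\le c_0$ of disjoint $T_v$--$\partial C_i$ paths in $F_v$ is the same for all $i<v<L$.

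Let $2\le v\le L-2$. Choose a set $K_v$ of $p$ vertices meeting all $T_v$--$\partial C_{v-1}$ paths in $F_v$. Let $I_v\subseteq C_{v-1}$ be the set of vertices reachable from $T_v\setminus K_v$ in $F_v-K_v$. Define two graphs with roots $K_v$:
\[
J_v^+=F_v[I_v\cup K_v]\cup G[R_v\cup(\partial R_v\cap Z_v)],\qquad
J_v^-=F_v[I_v\cup K_v]\cup G'_v[Z_v\cap N[R_v]].
\]
The second is a rooted minor of the first. The graph $F_v-I_v$ meets each of them in $K_v$. Its union with $J_v^+$ is not in $\C$, by (F2), whereas its union with $J_v^-$ is a subgraph of $G_v'[Z_v]\in\C$. By Lemma~\ref{L:folio},
\begin{equation}\label{E:strict}
|\folio(J_v^-,K_v)|<|\folio(J_v^+,K_v)|.
\end{equation}

Put $\Delta_v=\Delta\cap Z_v$. By (F1), $\Delta_v\subseteq T_v\cap\partial C_{v-1}\subseteq K_v$, and $J_v^+$ has no other vertex in $\Delta$. Take $p$ disjoint $T_v$--$\partial C_1$ paths in $F_v$. Each contains exactly one vertex $x\in K_v$, and reaches it no later than it reaches $\partial C_{v-1}$. In particular $V(J_v^+)\subseteq N[C_{v-1}]$. The part of the path before $x$ lies in $I_v$, and the part after $x$ avoids $I_v$.

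For $x\in K_v\setminus\Delta$, call the part from $x$ to $\partial C_1$ the \emph{outward path} of $x$. It meets $J_v^+$ only in $x$. The \emph{inward path} of $x$ runs back to $T_v$ and then follows the linkage of (F3) to $\partial C_L$. The inward paths are disjoint paths of $J_v^-$. Both kinds of path avoid $\Delta$. After undoing any contraction of $e_v$, the two paths of $x$ lie in a single tube of $H_{1L}$.

\medskip\noindent\textbf{Step 3: Linking two flaws.}
Record for each $v$ the set $\Delta_v$, the number $|\folio(J_v^+,K_v)|$, and the number of vertices of $K_v$ in each tube of $H_{1L}$. There are boundedly many records. So some $u$ and $v\ge u+2c_0+3$ have the same one. By~\eqref{E:nest} we have $N[C_{u+2}]\setminus\Delta\subseteq W_u$. Hence $J_u^-$ contains $H[(N[C_{u+2}]\setminus\Delta)\cup\Delta_u]$, and with it $J_v^+$. We claim that $K_u\setminus\Delta$ is linked to $K_v\setminus\Delta$ in
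\[
\Gamma=J_u^--\Delta_u-(V(J_v^+)\setminus K_v).
\]

Otherwise a set $\Sigma$ of fewer than $p-|\Delta_u|$ vertices separates them in $\Gamma$. By~\eqref{E:nest}, the graphs $H_{i,i+1}$ for $i=u+2,u+4,\dots,u+2c_0$ are disjoint subgraphs of $\Gamma$, and $V(J_v^+)\setminus\Delta\subseteq C_{i+1}$ for each such $i$. Fix one that avoids $\Sigma$. Stop the inward paths from $K_u$ at their first vertex in $\partial C_{i+1}$, and the outward paths from $K_v$ at their first vertex in $\partial C_i$. All these paths lie in $\Gamma$ and cross $H_{i,i+1}$.

Let $\Theta$ be a tube of $H_{1L}$. Its inward and outward paths are equal in number. They all meet the unique tube of $H_{i,i+1}$ inside $\Theta$, which is connected and avoids $\Sigma$. So $\Sigma$ meets all the inward paths of $\Theta$ or all its outward paths. Summing over $\Theta$ gives $|\Sigma|\ge p-|\Delta_u|$, which proves the claim.

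Contracting the linkage shows that $(J_v^+,K_v)$, with its roots in some order, is a rooted minor of $(J_u^-,K_u)$. Therefore
\[
|\folio(J_u^-,K_u)|\ge|\folio(J_v^+,K_v)|=|\folio(J_u^+,K_u)|,
\]
contrary to~\eqref{E:strict}.
\end{proof}

\subsection{Modifying an elimination inside a region}\label{SS:modify}

In this subsection $R$ is a region, $T=\partial R$, $t=|T|$, and $e\in E_0$ lies inside $R$. We write $\mu_R(U)=\mu(U\cap R)$. For $G'\in\{G\setminus e,G/e\}$, let $H'$ be the corresponding minor of $H$. Cells are those of $G'$. A set $U\subseteq R$ of vertices of $G'$ is \emph{attached} if $T$ is linked to the neighbourhood of $U$ in $H'[N[R]]$. An attached set has at least $t$ neighbours in $H'$. By Menger's theorem in $H'[N[R]]-U$, a set $U$ that is not attached lies in a subset of $R$ with fewer than $t$ neighbours in $H'$.

We first choose between deletion and contraction. This is the uncrossing argument of~\cite{GGRW03}, transferred to vertex separations.

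\begin{lemma}\label{L:choice}
Let $f$ be the largest weight of a set $U\subseteq R$ with $|\partial U|<t$. For one of the two choices of $G'$, every $U\subseteq R$ with $\mu(U)>\min\{2f+t,\,(\mu(R)+f)/2\}$ is attached.
\end{lemma}
\begin{proof}
Otherwise there are sets $U_1,U_2\subseteq R$, both heavier than this bound, with fewer than $t$ neighbours in $H\setminus e$ and $H/e$ respectively. The bound is at least $f$, so both have at least $t$ neighbours in $H$. Put $S_1=N_{H\setminus e}(U_1)$ and $S_2=\partial U_2$. Then $|S_1|=t-1$, $|S_2|=t$, and $S_2$ contains both ends of $e$. Let $V_i=V(H)\setminus(U_i\cup S_i)$. Since $e$ lies inside $S_2$, we have
\begin{align*}
\partial(U_1\cap U_2)&\subseteq(S_1\cap U_2)\cup(S_1\cap S_2)\cup(U_1\cap S_2),\\
\partial(U_1\cup U_2)&\subseteq(S_1\cap V_2)\cup(S_1\cap S_2)\cup(V_1\cap S_2),\\
\partial(U_1\cap V_2)&\subseteq(S_1\cap V_2)\cup(S_1\cap S_2)\cup(U_1\cap S_2),\\
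\partial(V_1\cap U_2)&\subseteq(S_1\cap U_2)\cup(S_1\cap S_2)\cup(V_1\cap S_2).
\end{align*}
The sizes of the first two sets sum to at most $2t-1$, and so do those of the last two. As $\mu(U_1\cup U_2)>f$, we get $\mu(U_1\cap U_2)\le f$. Hence $\mu(U_1)+\mu(U_2)\le\mu(R)+f$. Also $U_1\cap V_2$ or $V_1\cap U_2$ has weight at most $f$, so $U_1$ or $U_2$ has weight at most $2f+t$. The lighter of $U_1,U_2$ thus satisfies both bounds, a contradiction.
\end{proof}

Next we push the deletions made inside $R$ along a linkage to $T$, much as in the proof of the lean decomposition theorem in~\cite{BeDi02}.

\begin{lemma}\label{L:push}
Let $Z$ be a cell and let $U\subseteq Z\cap R$ be attached. Fix a linkage showing this, and let $T_1\subseteq T$ be the set of first vertices of its paths that avoid $P(Z)$. These paths lie in $Z$, and $|T\setminus T_1|\le k$. Moreover:
\begin{enumerate}
\item[(a)] $|P(Z)\cap N[R]|<t$;
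\item[(b)] if $Z$ is a base cell, then $G[(Z\setminus N[R])\cup T_1\cup R]\notin\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claims hold because all paths end in $Z\cup P(Z)$ and $|P(Z)|\le k$. Suppose that (a) or (b) fails. We show that $\ed(G)\le k$, which is false.

Start with the set $S$ of tops outside $R$, each assigned to its own cell. For $x\in T\setminus(T_1\cup P(Z))$, take the largest cell whose top is in $P(Z)$ and on the path of $x$. This cell contains the path, and its top lies in $R$. Put $x$ into $S$ and assign it to this cell, cancelling any earlier assignment of $x$. If (a) fails, then $|P(Z)\cap R|\ge|T\setminus P(Z)|$. In that case we also put $T_1$ into $S$, and assign its vertices to distinct unused cells with tops in $P(Z)\cap R$. In either case $S$ is mapped injectively into the forest of cells with tops, and each vertex of $S$ lies in its assigned cell. We check the conditions of Lemma~\ref{L:forest}.

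A component of $G-S$ that avoids $R$ contains no top, so it induces a graph in $\C$. Consider a path in $G-R$ between two vertices of $S$ that are assigned to disjoint cells. The smallest cell containing the path properly contains both of these cells. Its top is therefore an inner vertex of the path and belongs to $S$.

It remains to consider a component $D$ of $G-S$ that meets $R$. Let $A$ be the zone of $R$. We have $N_G(R)\subseteq T\cup X_A$, $X_A\subseteq S$ and $N_G(Z\setminus R)\subseteq R\cup P(Z)$. If (a) fails, then $D\subseteq R\subseteq B$. Otherwise (b) fails and $D\subseteq(Z\setminus N[R])\cup T_1\cup R$. In both cases $G[D]\in\C$. The neighbours of $D$ are assigned to cells with tops in $P(Z)\cup X_A$, and these cells form a chain by Lemma~\ref{L:setup}(i).
\end{proof}

Part~(a) helps us to locate a base cell that contains much of the weight of $R$.

\begin{lemma}\label{L:heavy}
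Suppose that every $U\subseteq R$ with $\mu(U)>\theta$ is attached. Call a cell $Z$ \emph{heavy} if $\mu_R(Z)>\theta$, and let $Z_1,\dots,Z_q$ be the minimal heavy cells. Then each $Z_i$ meets $T$. There is a set $Q\subseteq R$ of at most $qt+2$ vertices, including the ends of $e$, such that every connected $W\subseteq R\setminus Q$ with $\mu(W)>\theta$ lies in a base cell.
\end{lemma}
\begin{proof}
The set $Z_i\cap R$ has at least $t$ neighbours in $H'$, all in $(P(Z_i)\cap N[R])\cup(T\cap Z_i)$. So Lemma~\ref{L:push}(a) gives $T\cap Z_i\ne\emptyset$. Let $Q$ consist of the ends of $e$ and those tops of heavy cells that lie in $R$. Every heavy cell contains some $Z_i$, so the same lemma bounds $|Q|$. The smallest cell containing $W$ is heavy and cannot have its top in $W$. It is thus a base cell.
\end{proof}

Part~(b) yields a flaw when the weight in the base cell cannot be split by a few vertices. Put $\nu=\binom{k+c_1}{c_1}$.

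\begin{lemma}\label{L:flaw}
Let $Z$ be a base cell and let $W\subseteq Z\cap N[R]$ avoid the ends of $e$. Suppose that
\begin{enumerate}
\item[(i)] for every $K$ with $|K|\le c_1$, some component $W_K$ of $H[W]-K$ has $\mu_R(W_K)\ge\mu_R(W)-\gamma$;
\item[(ii)] every $U\subseteq W\cap R$ with $\mu(U)\ge\mu_R(W)-\nu\gamma$ is attached.
\end{enumerate}
Then there is a $\gamma$-flaw $(R,U)$ with $\mu(U)\ge\mu_R(W)-\nu\gamma$ and $|\partial U|\le|\partial(W\cap R)|+\nu c_1$.
\end{lemma}
\begin{proof}
Put $G_Z=G'[Z\cap N[R]]$. Call a set $T'\subseteq T\cap Z$ with $|T'|\le c_1$ \emph{deficient} if some set $K$ with $|K|<|T'|$ meets all $T'$--$W_K$ paths in $G_Z$.

Start with $U=W\cap R$, and repeat the following. Take a linkage for $U$ and its set $T_1$ from Lemma~\ref{L:push}. If $T_1$ has a deficient subset $T'$, with corresponding set $K$, replace $U$ by $U\cap W_K$. Otherwise stop. Each replacement loses weight at most $\gamma$ and adds at most $c_1$ vertices to $\partial U$. So (ii) supplies the linkages for the first $\nu+1$ rounds. A set $T'$ used in one round is not contained in any later $T_1$, since one of its $|T'|$ paths would avoid $K$ and lead to $W_K$. By Theorem~\ref{T:skew}, applied to the pairs $(T',T\setminus T_1)$, we stop after at most $\nu$ replacements. Fix the final $U$ and $T_1$.

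By Lemma~\ref{L:push}(b) there is a minimal subgraph $F$ of $G[(Z\setminus N[R])\cup T_1]$ such that $J=F\cup G[R\cup(T\cap Z)]\notin\C$. By minimality, each $y\in V(F)\cap T$ is incident with an edge of $F$, and $J-y\in\C$. Any $c$ vertices of $T_1$ form a well-linked set in $G_Z$, and hence in $J$. Indeed, if two subsets have size $j$ and $|K|<j$, then each has a path to $W_K$ avoiding $K$, as neither is deficient. Lemma~\ref{L:essential} now gives $|V(F)\cap T|<c$.

Let $C\subseteq U$ be connected, with $\mu(C)>\gamma$ and $|\partial C\cap T|\le2d$. The vertices of $\partial C\cap T\cap Z$ form trivial paths of the linkage, so they belong to $T_1$. Add them to $F$. Now $T'=V(F)\cap T$ is a subset of $T_1$ of size at most $c_1$, and (F1) and (F2) hold. If (F3) failed, a set $K$ with $|K|<|T'|$ and $K\cap C=\emptyset$ would separate $T'$ from $C$ in $G_Z$. As $\mu(C)>\gamma$, we have $C\subseteq W_K$, and so $T'$ would be deficient.
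\end{proof}

\subsection{Finding flaws}\label{SS:find}

Put $s=k+c_1+2$ and $w=10s+c_0$, so that $w=O(k)$.

\begin{proposition}\label{P:descent}
Let $b\in\{1,2,\dots,c_0\}\cup\{w\}$. For every $a$ there is an $a'$ such that every $a'$-thick region has a subregion $R$ with $|\partial R|<b$ and $\mu(R)>\kappa^a$.
\end{proposition}
\begin{proof}
We use downward induction through the $c_0+1$ values of $b$. Fix $a\ge0$ and put $g=\kappa^a$. Call a region \emph{bad} if all its subregions $R$ with $|\partial R|<b$ have weight at most $g$. Subregions of bad regions are bad. We prove the following.
\begin{quote}
There is $\gamma\le\kappa^{O(1)}g$ such that, for every $a_1$, there is an $a_2$ (depending on $a$, $a_1$ and $\C$) for which every $a_2$-thick bad region contains a $\gamma$-flaw whose inner region is $a_1$-thick.
\end{quote}
If $a'$ is large, we can then apply Lemma~\ref{L:collar} and this claim alternately $L$ times inside any $a'$-thick bad region. That contradicts Proposition~\ref{P:nested}, so the claim suffices.

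In each case below, $a_3$ is a constant that is large in terms of $a$ and $a_1$, and $a_2$ is large in terms of $a_3$. Once $R$ is chosen, we take any $e\in E_0$ inside it and use the notation of Section~\ref{SS:modify}.

\medskip\noindent\textbf{Case 1: $b=w$.}
Choose a subregion $R$ maximising $\pi=\mu(R)/|\partial R|^{3/2}$. By Lemma~\ref{L:collar}, $\pi\ge\kappa^{a_3}$. Put $\gamma=g+s$.

We show that if $|K|\le s$, then one component of $H[N[R]]-K$ contains all but $\gamma$ of the weight of $R$. Divide the components into two groups, containing $t_1\ge t_2$ vertices of $T$. By the choice of $R$,
\[
\pi t^{3/2}=\mu(R)\le\pi(t_1+s)^{3/2}+\pi(t_2+s)^{3/2}+s.
\]
If $t_2\ge9s$, convexity gives
\[
t^{3/2}\ge(t_1+s)^{3/2}+\tfrac32(t_2-s)(t_1+s)^{1/2}\ge(t_1+s)^{3/2}+\tfrac65(t_2+s)^{3/2},
\]
a contradiction. So the part of $R$ in the second group has fewer than $w$ neighbours, and its weight is at most $g$. This holds for every division, and the total weight exceeds $3g$. Hence one component, the \emph{main} one, has all but $g$ of the remaining weight.

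The main component left by the ends of $e$ lies in a cell. So there is a minimal cell $Z$ with $\mu_R(Z)>\mu(R)/2$. Delete the ends of $e$, the set $P(Z)$ and the top of $Z$ if it has one. These are at most $k+2$ vertices. The main component $W$ meets $Z$ and hence lies in it. It would lie in a child if $Z$ had a top, so $Z$ is a base cell. Condition~(i) of Lemma~\ref{L:flaw} holds by the choice of $s$.

In Lemma~\ref{L:choice} we have $f\le\pi(t-1)^{3/2}\le\mu(R)-\pi$. So we may assume that $G'$ was chosen to make every set of weight greater than $\mu(R)-\pi/2$ attached. As $(\nu+1)\gamma<\pi/2$, condition~(ii) holds too. We obtain a flaw $(R,U)$ with $\mu(U)\ge\pi t/2$ and $|\partial U|\le t+s+\nu c_1$. Thus $U$ is $a_1$-thick.

\medskip\noindent\textbf{Case 2: $b=c_0$.}
By induction there is a subregion $R_0$ with $|\partial R_0|<w$ and $\mu(R_0)>\kappa^{a_3}$. Let $\Lambda\ge256$ be a constant that is large in terms of $d$. Choose a region $R\subseteq R_0$ maximising $\mu(R)\Lambda^{-|\partial R|}$, and put $m=\mu(R)$. Then $t<w$ and $m\ge\Lambda^{-w}\kappa^{a_3}=\kappa^{a_3-O(1)}$. In particular $m>g$, so $t\ge c_0$. For $U\subseteq R$,
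\begin{equation}\label{E:gap}
|\partial U|\le t-j\quad\text{implies}\quad\mu(U)\le\Lambda^{-j}m.
\end{equation}
By Lemma~\ref{L:choice} we can choose $G'$ so that Lemma~\ref{L:heavy} applies with $\theta=3m/\Lambda$.

We first show that $q\le6d+8$. Assume $q\ge2$. Put $P_0=\bigcap_iP(Z_i)$ and $\sigma=|P_0\cap R|$. At least two components of $G'-P_0$ are heavy cells. For each such cell $Z$, the set $Z\cap R$ has at least $t$ neighbours in $H'$, so $\sigma+|T\cap Z|\ge|T\setminus P_0|$. Adding two of these inequalities gives $|T\setminus P_0|\le2\sigma$. The sets $T\cap Z_i$ are disjoint non-empty subsets of $T\setminus P_0$. So $q\le2\sigma$, and we may assume $\sigma\ge8$. Also, all but at most eight indices $i$ have $|T\cap Z_i|\le\sigma/4$.

Fix such an $i$. Consider the components of $H'[Z_i\cap R]$ with at most $\sigma/2$ neighbours in $P_0\cap R$, and group them by their neighbourhood in this set. By Lemma~\ref{L:push}(a), the union of a group has at most $t-1-\sigma/2+\sigma/4$ neighbours in $H'$, and so at most $t-\sigma/4$ in $H$. By~\eqref{E:gap}, all groups together have weight at most $2^\sigma\Lambda^{-\sigma/4}m+1\le m/\Lambda+1<\theta$, where the extra unit accounts for $e$. Hence some component has more than $\sigma/2$ neighbours in $P_0\cap R$. Taking one such component for each $i$, Lemma~\ref{L:sparse} gives $(q-8)\sigma/2\le d(q+\sigma)\le3d\sigma$, as required.

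Let $Q$ be as in Lemma~\ref{L:heavy}. For $K_0\subseteq R\setminus Q$, let $\ell$ be the number of components of $H[R]-Q-K_0$ of weight greater than $g$. Choose $K_0$ to maximise $(c_1+1)\ell-|K_0|$, and put $S=T\cup Q\cup K_0$. Each of these $\ell$ components has at least $c_0$ neighbours, all in $S$. By Lemma~\ref{L:sparse},
\[
|K_0|\le(c_1+1)\ell\le(c_1+1)\cdot2d|S|/c_0=|S|/2.
\]
Thus $|S|\le2(t+|Q|)\le\alpha t$, where $\alpha=12d+22$.

The components of $H[R]-S$ with at most $t/2$ neighbours have $O(t)$ different neighbourhoods. By~\eqref{E:gap}, their total weight is $O(t)\Lambda^{-t/2}m\le m/4$. Deleting $S$ destroys weight at most $m/4$, and by Lemma~\ref{L:sparse} there are at most $4d\alpha$ other components. So one component $W$ has $\mu(W)\ge m/(8d\alpha)\ge4m/\Lambda$. It lies in a base cell, by Lemma~\ref{L:heavy}.

Let $|K|\le c_1$. By the choice of $K_0$, at most one component of $H[W]-K$ has weight greater than $g$. Among the others, $O(w)$ have $c_0$ or more neighbours. The rest have $O(w)$ different neighbourhoods, and the union of those with the same neighbourhood has weight at most $g$. So condition~(i) of Lemma~\ref{L:flaw} holds with $\gamma=O(wg)$. Condition~(ii) holds because $\nu\gamma<m/\Lambda$. We obtain a flaw $(R,U)$ with $\mu(U)\ge3m/\Lambda$ and $|\partial U|\le\alpha w+\nu c_1$. Thus $U$ is $a_1$-thick.

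\medskip\noindent\textbf{Case 3: $b<c_0$.}
By induction there is a subregion $R$ with $|\partial R|\le b$ and $\mu(R)>\kappa^{a_3}\ge g$. Then $t=b$, and $f\le g$ in Lemma~\ref{L:choice}. Choose $G'$ so that Lemma~\ref{L:heavy} applies with $\theta=\gamma=2g+b$. Here $q\le t$, so $|Q|=O(1)$. By Lemma~\ref{L:components}, the graph $H[R]-Q$ has $\kappa^{O(1)}$ components, each with $O(1)$ neighbours. The heaviest one, $W$, is therefore $a_1$-thick and has weight greater than $\gamma$. It lies in a base cell $Z$.

Every connected $C\subseteq W$ with $\mu(C)>\gamma$ is attached. Apply Lemma~\ref{L:push} with $U=C$ and take $F=G[(Z\setminus N[R])\cup T_1]$. The vertices of $\partial C\cap T\cap Z$ form trivial paths, which gives (F1). The lemma gives (F2) and (F3). So $(R,W)$ is a $\gamma$-flaw.
\end{proof}

\begin{corollary}\label{C:base}
Every base cell of $G$ has $2^{O(k)}$ vertices.
\end{corollary}
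\begin{proof}
Every region has a neighbour. So Proposition~\ref{P:descent} with $b=1$ gives an integer constant $a'$ such that no region is $a'$-thick. Put $r=\kappa^{\max\{a_0,3a'\}}$. If $r\le\sqrt n$, there is an $r$-piece, and it is $a'$-thick. Hence $n<r^2$.
\end{proof}

\section{The size and number of the excluded minors}\label{S:main}

For the lower bounds, we observe that the construction given for tree-depth in~\cite{DGT12} works for every $\C$.

\begin{proposition}\label{P:lower}
For $k\ge2$, the set $M(\C_k)$ contains at least $2^{2^{k-2}-1}$ non-isomorphic graphs with $h2^k$ vertices.
\end{proposition}
\begin{proof}
Let $G$ be formed from disjoint graphs $G_1,G_2\in M(\C_j)$ by adding an edge $u_1u_2$ with $u_i\in V(G_i)$. Then $\ed(G)\ge j+2$. Deleting this edge leaves distance $j+1$. If we contract it, then deleting the new vertex leaves distance at most $j$. If we delete or contract an edge of $G_1$, then deleting $u_2$ leaves distance at most $j$, and symmetrically for $G_2$. Hence $G\in M(\C_{j+1})$.

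Start with one graph in $M(\C)$ on $h$ vertices, and let $n_j$ be the number of isomorphism types obtained after $j$ rounds of this operation. The added edge is the only bridge that splits $G$ into equal halves. So $G$ determines the unordered pair of rooted graphs $(G_i,u_i)$, and for $j\ge2$ each graph obtained has at least two orbits of vertices. Thus $n_{j+1}\ge2n_j^2$ for $j\ge2$, and the bound follows.
\end{proof}

The main theorem combines this with the two upper bounds.

\begin{theorem}\label{T:main}
For every proper minor-closed class $\C$ there is a constant $\beta$ such that, for all $k\ge1$, every excluded minor for elimination distance at most $k$ to $\C$ has at most $2^{\beta k}$ vertices. Some excluded minor has at least $2^k$ vertices.
\end{theorem}
\begin{proof}
In an elimination of $G\in M(\C_k)$, every vertex is the top of a cell or lies in a base cell. The upper bound follows from Proposition~\ref{P:cells} and Corollary~\ref{C:base}. The construction in Proposition~\ref{P:lower} gives the lower bound.
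\end{proof}

\begin{corollary}
For every fixed proper minor-closed class $\C$, the set $M(\C_k)$ has $2^{2^{\Theta(k)}}$ members and can be computed from $k$ in time $2^{2^{O(k)}}$.
\end{corollary}
\begin{proof}
There are $2^{O(N^2)}$ graphs with at most $N=2^{\beta k}$ vertices. The distance of each can be found in time $2^{O(N)}$, by evaluating the recursion on all vertex subsets and testing for the minors in $M(\C)$ by exhaustive search. We keep the minor-minimal graphs of distance greater than $k$. Proposition~\ref{P:lower} bounds their number from below.
\end{proof}

In~\cite{BD17} the classes $\C_k$ are presented by alternately adding an apex vertex and closing under disjoint unions. If the initial class is not closed under unions, the $k$th class of that sequence consists of the graphs at distance at most $k-1$ from the class obtained after one step. Our bounds therefore apply to those classes as well.

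\section{Conclusion}\label{S:conclusion}

We have determined the size and the number of the excluded minors for elimination distance to any proper minor-closed class, up to constant factors in the top exponent. This settles, to the same precision, how long the computation of Bulian and Dawar must take for a fixed class.

We have not determined the base of the exponential. Our constant $\beta$ depends on $\C$ through Ramsey's theorem and the irrelevant vertex theorem, whereas the lower bound has base $2$ for every class. Is there an absolute constant $\beta$ such that the graphs in $M(\C_k)$ have $O(2^{\beta k})$ vertices, with only the multiplicative constant depending on $\C$? It would also be interesting to know whether the arguments of Section~\ref{S:base} can be turned into an efficient procedure that finds, in any sufficiently large graph of distance greater than $k$, an edge whose deletion or contraction keeps the distance above $k$.

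\end{document}
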